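\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}

\title{The energy of Moser--Trudinger critical points on a disk via a variance identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lemma}[trm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}
\newenvironment{rmk}{\medskip\noindent\emph{Remark.}}{\medskip}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof that the positive radial solutions of $-\Delta u=\lambda ue^{u^2}$ in $H^1_0(B_1)$, $B_1\subset\R^2$, satisfy
$$\int_{B_1}|\nabla u|^2dx=4\pi+\Big(4\pi+\frac{8\pi}{e}\Big)\mu^{-4}+o(\mu^{-4}),\quad\text{as }\mu=u(0)\to\infty.$$
This is the sharp form of the energy estimate of Mancini and Martinazzi. It contains their lower bound and corrects their upper bound, whose printed constant $6\pi$ is too small because a factor $4$ was dropped. The Pohozaev identity turns the excess energy of the bubble into a variance, so that only the leading-order profile of $u$ is needed. The proof also covers their perturbed equations.
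\end{abstract}

\section{Introduction}

We start from two classical results on the exponential integrability of Sobolev functions in the plane (see also \cite{tru}).

\begin{thmx}[Moser \cite{mos}]\label{trmMoser}
There is a constant $C$ such that every open set $\Omega\subset\R^2$ of finite measure satisfies
\begin{equation}\label{MT}
\sup_{u\in H^1_0(\Omega):\,\|\nabla u\|_{L^2}^2\le 4\pi}\int_\Omega e^{u^2}dx\le C|\Omega|.
\end{equation}
\end{thmx}

\begin{thmx}[Carleson--Chang \cite{CC}]\label{trmCC}
The supremum in \eqref{MT} is attained if $\Omega$ is the unit disk $B_1$.
\end{thmx}

Mancini and Martinazzi \cite{ManMar} deduced both theorems from one fact: the energy of concentrating critical points tends to $4\pi$ from above. Their main result \cite[Theorem 1]{ManMar} quantifies this. Our purpose is to give a simple proof of it, in the following sharp form.

\begin{trm}\label{trmEnergy}
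Suppose that $u_k\in H^1_0(B_1)$ are positive and radial, that
\begin{equation}\label{eqMT}
-\Delta u_k=\lambda_ku_ke^{u_k^2}\quad\text{in }B_1,\qquad\lambda_k>0,
\end{equation}
and that $\mu_k:=u_k(0)\to\infty$. No bound on the energy is assumed. Then
\begin{equation}\label{eqEnergy}
\|\nabla u_k\|_{L^2}^2=4\pi+\Big(4\pi+\frac{8\pi}{e}\Big)\frac1{\mu_k^4}+o(\mu_k^{-4}).
\end{equation}
\end{trm}

In \cite{ManMar} the coefficient of $\mu_k^{-4}$ is stated to lie between $4\pi$ and $6\pi$. The lower bound follows from \eqref{eqEnergy}. \emph{The upper bound is false as printed}, since $4+8/e=6.94\ldots$ The cause is a slip in the proof of \cite[Proposition 14]{ManMar}: the integral $(I)$ is defined there with a factor $4$, which disappears when $(I)$ is bounded by $(II)$. With this factor restored, that argument gives $12\pi$ in place of $6\pi$, a bound which also follows from \eqref{eqEnergy}. The existence and multiplicity results of \cite{ManMar} are not affected.

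\medskip

The proof in \cite{ManMar} builds on work of Malchiodi and Martinazzi \cite{MalMar}. The rescaled solution is written as a Liouville bubble plus two correctors, which solve linearized equations. A fixed-point theorem controls the remainder, and the coefficient $4\pi$ results from a list of integrals involving the dilogarithm. Correctors are also used in the recent works \cite{GL}, on the whole plane, and \cite{HWZ}, on balls of dimension at least three.

Here no corrector is needed. For a radial solution $u$, the Pohozaev identity \cite{poh} on $B_r$ reads
$$\Big(\lambda\int_{B_r}ue^{u^2}dx\Big)^2=4\pi\lambda\Big(\int_{B_r}e^{u^2}dx-\pi r^2e^{u(r)^2}\Big).$$
If $\bar u$ is the mean of $u$ over $B_r$ with respect to $e^{u^2}dx$, this is the same as
\begin{equation}\label{variance}
\lambda\int_{B_r}u^2e^{u^2}dx=4\pi+\lambda\int_{B_r}(u-\bar u)^2e^{u^2}dx-\frac{4\pi^2r^2e^{u(r)^2}}{\int_{B_r}e^{u^2}dx}.
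\end{equation}
The last term is negligible for a suitable ball containing the bubble. So the excess over $4\pi$ is a variance. It is already of order $\mu_k^{-4}$, and it can be computed from the leading-order profile alone. Once the height $u$ is taken as the independent variable, the Pohozaev identity also supplies that profile, without a compactness argument. The only definite integrals to be evaluated are $\int_0^\infty s^je^{-s}ds=j!$ for $j=0,1,2$.

\medskip

The same argument applies to perturbed equations. Let $h:(0,\infty)\to\R$ be a bounded Borel function such that
\begin{equation}\label{condh1}
\inf h>-1,\qquad\lim_{t\to\infty}h(t)=0,
\end{equation}
and, for some $a\in\R$,
\begin{equation}\label{condh2}
\lim_{t\to\infty}\ \sup_{0\le s\le8\log t}\Big|t^4\Big(h(t)-h\Big(t-\frac st\Big)\Big)-2as\Big|=0.
\end{equation}

\begin{trm}\label{trmPert}
Let $u_k$ and $\mu_k$ be as in Theorem \ref{trmEnergy}, with the equation replaced by $-\Delta u_k=\lambda_k(1+h(u_k))u_ke^{u_k^2}$. Then
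$$\|\nabla u_k\|_{L^2}^2=4\pi+\frac{4\pi}{\mu_k^4}\bigg(1-a+\frac1e\int_0^\infty\Big(1+h\Big(\frac\sigma{\mu_k}\Big)\Big)\sigma^2e^{-\sigma}d\sigma\bigg)+o(\mu_k^{-4}).$$
\end{trm}

The hypotheses of \cite[Theorem 2]{ManMar} imply \eqref{condh1}--\eqref{condh2} with $a=0$. The case $h(t)=-at^{-2}$ for large $t$, treated in \cite[Theorem 4]{ManMar}, is also included. We thus recover the lower bounds of both theorems. Their upper bounds inherit the missing factor, and we obtain them with $\frac{8\pi}e(1+\sup h)$ in place of the printed $2\pi(1+\sup h)$.

\medskip

Several of our ingredients are known. The scaling $\mu_k(u_k-\mu_k)$ and Pohozaev identities are standard in this blow-up analysis \cite{AS,Dru}, and ODE asymptotics for radial solutions of large height are developed in \cite{AP,AKG}. Away from the bubble we use an idea from \cite[Lemma 5]{MalMar}: the flux of $\nabla u_k$ is monotone, so once it exceeds the flux of the bubble it gives decay up to the boundary. Thizy \cite[Proposition 2.1]{thi} found an energy expansion for concentrating subcritical maximizers on general domains. His formula, evaluated on the disk without perturbation, gives the constant in \eqref{eqEnergy}. In dimension at least three the outer region dominates the excess energy, and its contribution was computed by Guo \cite{guo} and by Hu, Wu and Zou \cite{HWZ}. Both papers use the height as a variable at some steps, and Theorem \ref{trmPert} is a planar counterpart of \cite[Theorem 1.5]{HWZ}. To our knowledge, the replacement of the correctors by \eqref{variance} is new. Our proofs do not rely on any result of these papers.

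\medskip

Section \ref{sec2} recalls why Theorem \ref{trmEnergy} implies Theorems \ref{trmMoser} and \ref{trmCC}. Section \ref{sec3} contains the whole proof of Theorem \ref{trmEnergy} and can be read on its own. Section \ref{sec4} gives the changes needed for Theorem \ref{trmPert}.

\paragraph{Notations} We omit the index $k$ and take it large. The symbols $o$ and $O$ refer to $k\to\infty$ and are uniform on the interval under consideration. Radial functions are written as functions of $r=|x|$, with derivative $u_r$. A prime denotes differentiation in the variable $s$ of Section \ref{sec3}.

\section{Proof of Theorems \ref{trmMoser} and \ref{trmCC} from Theorem \ref{trmEnergy}}\label{sec2}

This deduction is due to \cite[Section 2]{ManMar}. Let $0<\alpha<4\pi$. By the Cauchy--Schwarz inequality, a radial $u\in H^1_0(B_1)$ with $\|\nabla u\|_{L^2}^2\le\alpha$ satisfies $e^{u^2}\le r^{-\alpha/2\pi}\in L^1(B_1)$. Symmetrization and dominated convergence therefore give a radial maximizer $u_\alpha\ge0$ of $\int_{B_1}e^{u^2}dx$ under the constraint $\|\nabla u\|_{L^2}^2\le\alpha$. It has energy $\alpha$ and is a positive solution of \eqref{eqMT}. Testing with the first Dirichlet eigenfunction bounds its multiplier by the first eigenvalue.

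Since these energies are below $4\pi$, Theorem \ref{trmEnergy} shows that $\max u_\alpha$ stays bounded as $\alpha\uparrow4\pi$. By elliptic estimates, $u_\alpha\to u_*$ in $C^1(\bar B_1)$ along a sequence. If $w\in H^1_0(B_1)$ and $\|\nabla w\|_{L^2}^2\le4\pi$, then along this sequence
$$\int_{B_1}e^{w^2}dx=\lim\int_{B_1}e^{\frac\alpha{4\pi}w^2}dx\le\lim\int_{B_1}e^{u_\alpha^2}dx=\int_{B_1}e^{u_*^2}dx<\infty.$$
This proves Theorem \ref{trmCC}, and Theorem \ref{trmMoser} follows by symmetrization and scaling.\hfill$\square$

\section{Proof of Theorem \ref{trmEnergy}}\label{sec3}

We first rewrite the energy as a moment of a density $f$ on $[0,\mu^2]$, and show that $f(s)\sim e^{-s}$ in the bubble (Lemma \ref{lemmaprofile}). We then compute the energy inside the bubble (Proposition \ref{propin}) and outside it (Proposition \ref{propout}).

\subsection{A change of variable and the leading-order profile}

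Every $u\in H^1_0(B_1)$ satisfies $e^{u^2}\in L^p(B_1)$ for all $p<\infty$, by Trudinger's embedding \cite{tru}. Hence our solution is in $C^1(\bar B_1)$, and
\begin{equation}\label{flux}
-ru_r(r)=\lambda\int_0^rue^{u^2}\rho\,d\rho>0\quad\text{for }0<r\le1.
\end{equation}
We may therefore use $s:=\mu(\mu-u(r))\in[0,\mu^2]$ as the independent variable. Put $\ve:=\mu^{-2}$ and regard
\begin{equation}\label{defs}
v:=\frac u\mu=1-\ve s,\qquad y:=-\frac\mu2ru_r,\qquad f:=\frac{\lambda\mu^2r^2e^{u^2}}{4y}
\end{equation}
as functions of $s\in(0,\mu^2]$. Both $y$ and $yf$ are positive and tend to $0$ as $s\to0$. We have $ds=2y\,dr/r$, so that $f\,ds=\frac12\lambda\mu^2e^{u^2}r\,dr$. Then \eqref{flux} and the identity $\|\nabla u\|_{L^2}^2=\lambda\int_{B_1}u^2e^{u^2}dx$ become
\begin{equation}\label{moments}
y(s)=\int_0^svf,\qquad\|\nabla u\|_{L^2}^2=4\pi\int_0^{\mu^2}v^2f.
\end{equation}
Since $(\log r^2)'=1/y$ and $(u^2)'=-2v$, we also have
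\begin{equation}\label{eqlog}
(\log(yf))'=\frac1y-2v.
\end{equation}
Thus $(yf)'=f-2vyf=f-(y^2)'$. Integrating, we obtain the Pohozaev identity
\begin{equation}\label{poho}
\int_0^sf=y^2+yf.
\end{equation}
From now on $S:=8\log\mu$, so that $e^{-S}=\ve^4$ and $\ve S^2\to0$.

\begin{lemma}\label{lemmaprofile}
Uniformly on $(0,S]$,
$$y=(1+o(1))(1-e^{-s}),\qquad f=(1+o(1))e^{-s}.$$
\end{lemma}

\begin{proof}
On $(0,S]$ we have $v=1+O(\ve S)$, so \eqref{moments} gives $\int_0^sf=(1+O(\ve S))y$. Dividing \eqref{poho} by $y$ we find
\begin{equation}\label{sum}
y+f=1+O(\ve S).
\end{equation}
In particular $f$ is bounded, and $y'+y=vf+y=1+O(\ve S)$. Multiplying by $e^s$ and integrating from $0$, we get
$$y=(1+O(\ve S))(1-e^{-s}).$$
By \eqref{sum}, $f=e^{-s}+O(\ve S)$, which proves the claim for $f$ on $(0,1]$. On $[1,S]$, equation \eqref{eqlog} gives
$$\bigg(\log\frac{yf}{(1-e^{-s})e^{-s}}\bigg)'=\frac1y-\frac1{1-e^{-s}}+2(1-v)=O(\ve S).$$
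The logarithm is $O(\ve S)$ at $s=1$, hence it is $O(\ve S^2)=o(1)$ on $[1,S]$.
\end{proof}

\subsection{Proof of Theorem \ref{trmEnergy} completed}

The next proposition is the variance argument.

\begin{prop}\label{propin}
We have
$$I:=\int_0^Sv^2f=1+\ve^2+o(\ve^2),\qquad Y:=y(S)=1+\ve+o(\ve).$$
\end{prop}

\begin{proof}
Set $m_j:=\int_0^Ss^jf\,ds$. By Lemma \ref{lemmaprofile}, $m_0\to1$, $m_1\to1$, $m_2\to2$ and $Y\to1$. Since $v=1-\ve s$, we have $Y=m_0-\ve m_1$ and $I=m_0-2\ve m_1+\ve^2m_2$. Therefore
\begin{equation}\label{algebra}
\begin{split}
m_0(I-1)&=\ve^2(m_0m_2-m_1^2)+(Y^2-m_0),\\
Y(Y-1)&=\ve m_1+(Y^2-m_0).
\end{split}
\end{equation}
By \eqref{poho} and Lemma \ref{lemmaprofile}, $Y^2-m_0=-Yf(S)=O(\ve^4)$. Both claims follow.
\end{proof}

\begin{rmk}
Open problem 3 in \cite{ManMar} asks for a geometric meaning of the term $4\pi\mu^{-4}$ and of its sign. By \eqref{algebra}, the sign is that of the Cauchy--Schwarz inequality $m_1^2\le m_0m_2$. The coefficient equals $\int_{\R^2}(\eta_0+1)^2\,4e^{2\eta_0}dx$, where $\eta_0=-\log(1+|x|^2)$ is the bubble. Under stereographic projection, this is the squared $L^2$-distance of $\eta_0$ from the constants on the round sphere.
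\end{rmk}

\begin{prop}\label{propout}
Set $T:=\mu^2-S$. Then
$$\int_S^Tf=O(\ve^3),\qquad f(\mu^2-\sigma)=(1+o(1))e^{-1-\sigma}\quad\text{uniformly for }\sigma\in[0,S].$$
\end{prop}

\begin{proof}
Let $\phi:=\log(yf)+sv$. Since $(sv)'=2v-1$, equation \eqref{eqlog} and Lemma \ref{lemmaprofile} give
$$\phi'=\frac1y-1,\qquad\phi(S)=o(1).$$
The function $y$ is increasing and $Y>1$ by Proposition \ref{propin}. So $\phi$ decreases on $[S,\mu^2]$, and there
\begin{equation}\label{tail}
f=y^{-1}e^{\phi-sv}\le2e^{-sv}.
\end{equation}
On $[S,T]$ we have $sv=\ve s(\mu^2-s)\ge S-\ve S^2$, hence $\int_S^Tf=O(\mu^2e^{-S})=O(\ve^3)$. For $s=\mu^2-\sigma$ with $\sigma\in[0,S]$ we have
\begin{equation}\label{end}
v=\ve\sigma,\qquad sv=\sigma+o(1),
\end{equation}
hence $\int_T^{\mu^2}vf=O(\ve)$.

Since $y'=vf$ and $Y=1+\ve+o(\ve)$, these two bounds yield
$$y=1+\ve+o(\ve)\quad\text{on }[S,T],\qquad y=1+O(\ve)\quad\text{on }[T,\mu^2].$$
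Integrating $\phi'$, we find on $[T,\mu^2]$
$$\phi=\phi(S)-(\ve+o(\ve))(T-S)+O(\ve S)=-1+o(1).$$
Inserting this and \eqref{end} into the equality in \eqref{tail} proves the second claim.
\end{proof}

\noindent\emph{Proof of Theorem \ref{trmEnergy} (completed).} Split the energy integral in \eqref{moments} at $S$ and $T$. By Propositions \ref{propin} and \ref{propout},
\[
\begin{split}
\frac{\|\nabla u\|_{L^2}^2}{4\pi}&=1+\ve^2+o(\ve^2)+O(\ve^3)+(1+o(1))\ve^2\int_0^S\sigma^2e^{-1-\sigma}d\sigma\\
&=1+\Big(1+\frac2e\Big)\ve^2+o(\ve^2).
\end{split}
\]
As $\ve^2=\mu^{-4}$, this is \eqref{eqEnergy}.\hfill$\square$

\section{Proof of Theorem \ref{trmPert}}\label{sec4}

We keep the notation of Section \ref{sec3}, but replace $\lambda$ by $\lambda(1+h(\mu))$ in the definition \eqref{defs} of $f$. The function
$$c(s):=\frac{1+h(\mu-s/\mu)}{1+h(\mu)},\qquad 0\le s<\mu^2,$$
is positive and uniformly bounded. By \eqref{condh1}--\eqref{condh2},
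\begin{equation}\label{expc}
c=1-2a\ve^2s+o(\ve^2)(1+s)\quad\text{on }[0,S].
\end{equation}
Equation \eqref{eqlog} is unchanged, while \eqref{moments} becomes
$$y(s)=\int_0^scvf,\qquad\|\nabla u\|_{L^2}^2=4\pi\int_0^{\mu^2}cv^2f.$$
Identities involving $y'$ are now understood almost everywhere.

\medskip

\noindent\emph{The profile.} By \eqref{eqlog} we have $f=(yf)'+(y^2)'/c$, and also $f=y'/(cv)$. On $(0,S]$ both $c$ and $v$ are $1+O(\ve S)$, and $y'\ge0$. Integrating the two expressions for $f$ gives
$$yf+(1+O(\ve S))y^2=\int_0^sf=(1+O(\ve S))y.$$
As $y$ and $f$ are positive, \eqref{sum} follows, and so does $y'+y=1+O(\ve S)$. The rest of the proof of Lemma \ref{lemmaprofile} applies as written.

\medskip

\noindent\emph{Inside the bubble.} Set $m_j:=\int_0^Ss^jcf\,ds$, $I:=\int_0^Scv^2f$ and $Y:=y(S)$. Again $m_j\to j!$ and \eqref{algebra} holds. In place of \eqref{poho} we integrate
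$$(y^2+yf)'=cf+(c-1)(2vy-1)f$$
over $(0,S]$. By \eqref{expc} and Lemma \ref{lemmaprofile},
$$Y^2-m_0=-2a\ve^2\int_0^\infty s(1-2e^{-s})e^{-s}ds+o(\ve^2)=-a\ve^2+o(\ve^2).$$
Then \eqref{algebra} gives $I=1+(1-a)\ve^2+o(\ve^2)$ and $Y=1+\ve+o(\ve)$.

\medskip

\noindent\emph{Outside the bubble.} The proof of Proposition \ref{propout} uses only \eqref{eqlog}, Lemma \ref{lemmaprofile}, the expansion of $Y$ and a bound $0\le y'\le Cvf$. All of these are available, so its conclusion holds. Since $u=\sigma/\mu$ at $s=\mu^2-\sigma$, we obtain
$$\int_S^{\mu^2}cv^2f=O(\ve^3)+(1+o(1))\frac{\ve^2}e\int_0^S\Big(1+h\Big(\frac\sigma\mu\Big)\Big)\sigma^2e^{-\sigma}d\sigma.$$
As $h$ is bounded, extending the last integral to $(0,\infty)$ changes it by $o(1)$. Adding $I$ and multiplying by $4\pi$ proves the theorem.\hfill$\square$

\end{document}
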